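\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Def]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\im}{Im}
\newcommand{\D}{{\rm D}}
\newcommand{\HH}{{\rm H}}
\newcommand{\tH}{\widehat{\rm H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Db}{{\sf D}^{\rm b}}
\newcommand{\Dsg}{{\sf D}_{\rm sg}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Non-rigidity of Andr\'e--Quillen homology\\ of noetherian local rings}
\author{Claude}
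\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homomorphism of noetherian rings is a quasi-complete intersection if its Andr\'e--Quillen homology vanishes in all degrees $\geq 3$. It has been an open question whether vanishing in degree $3$ is enough. We show that no fixed number of degrees is enough, in any characteristic, even for surjections of finite dimensional Gorenstein algebras or of local domains. For surjections of local rings we also determine the exact number of degrees needed, in terms of the homology in degree $2$.
\end{abstract}

\section{Introduction}

The homology functors $\D_i(S|R;-)$ of Andr\'e \cite{An} and Quillen \cite{Qu} describe the singularities of a homomorphism $\varphi\colon R\to S$ of commutative rings. Suppose that $R$ is noetherian and local with residue field $k$, and that $\varphi$ is surjective with kernel $I\neq R$. If $\D_2(S|R;k)=0$, then $I$ is generated by a regular sequence and all higher functors vanish. One degree further up, $\varphi$ is called a {\em quasi-complete intersection} if $\D_i(S|R;-)=0$ for all $i\geq 3$. By \cite{BMR}, this means that the Koszul homology of $I$ is the exterior algebra on a free $S$-module in degree $1$. To record how far this vanishing extends, we define the {\em vanishing degree}
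$$\vd(\varphi):=\sup\{n\geq 2\mid \D_i(S|R;-)=0\mbox{ for all }3\leq i\leq n\}.$$
It suffices to test the condition on the module $k$ (see Proposition \ref{prop-compare}). The following rigidity question is stated by Avramov, Henriques and \c{S}ega in \cite[Appendix A]{AHS}.

\medskip
\noindent{\bf Question.} {\em Does $\D_3(S|R;k)=0$ imply that $\varphi$ is a quasi-complete intersection?}

\medskip
\noindent Equivalently, are $2$ and $\infty$ the only values of $\vd(\varphi)$?

The answer is known to be positive when $S=k$ \cite{As}, when $S$ has finite projective dimension over $R$ \cite[(1.4)]{Av}, and more generally when $S$ has finite complete intersection dimension over $R$ (see \cite{So} and \cite[Theorem 2.5]{AHS}). For maps of finite flat dimension, Briggs and Iyengar \cite{BI} proved that the vanishing of any single functor $\D_n$ with $n\geq 2$ forces that of all $\D_i$ with $i\geq 2$. For general ideals, Lutz \cite{Lut} and Kustin and \c{S}ega \cite{KS} characterized quasi-complete intersections by a band of vanishing homology of the Tate complex, whose width depends on the ideal. Non-rigid cotangent complexes are known outside the noetherian setting \cite{An2,PV}. The question is different from Quillen's conjecture \cite[5.6]{Qu}, which assumes vanishing in all large degrees. We do not address that conjecture; see \cite{Sch} for recent work on it.

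Our first result gives a negative answer to the question. It also shows that the rigidity theorem of \cite{BI} fails in every degree $n\geq 3$ once the hypothesis on the flat dimension is dropped.

\begin{Theo}\label{theo-main}
Let $k$ be a field and let $n\geq 3$. There is a surjective homomorphism $R\to S$ of noetherian local $k$-algebras with residue field $k$ such that
$$\D_i(S|R;-)=0\ \mbox{ for }\ 3\leq i\leq n,\qquad \D_{n+1}(S|R;k)\neq 0.$$
It can be chosen to satisfy either one of the following conditions.
\begin{itemize}
\item[$(1)$] $R$ and $S$ are finite dimensional Gorenstein algebras.
\item[$(2)$] $R$ and $S$ are domains, essentially of finite type over $k$.
\end{itemize}
\end{Theo}

A counterexample to the question defined by ten quadrics in seven variables is written down in Example \ref{ex-small}.

Set $h(\varphi):=\dim_k\D_2(S|R;k)$. If $h(\varphi)=0$, then $\vd(\varphi)=\infty$. For every other value of $h(\varphi)$ we find all possible vanishing degrees.

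\begin{Theo}\label{theo-table}
Let $h\geq 1$. The finite values of $\vd(\varphi)$ on surjective homomorphisms $\varphi\colon R\to S$ of noetherian local rings with $h(\varphi)=h$ are exactly those in Table \ref{table-vd}. Each of them occurs for algebras over any given field.
\begin{table}[h]
\centering
\begin{tabular}{l|l}
\hline
$R$ & finite values of $\vd(\varphi)$\\
\hline
arbitrary & $2\leq \vd(\varphi)\leq h+1$\\
Cohen--Macaulay & $2\leq \vd(\varphi)\leq h+1$\\
artinian & $2\leq \vd(\varphi)\leq h$\\
\hline
\end{tabular}
\caption{}\label{table-vd}
\end{table}
\end{Theo}

The proofs rest on Proposition \ref{prop-compare}, which identifies $\vd(\varphi)$ with the first positive degree in which the Tate complex of $I$ has homology. If $\varphi$ is obtained by base change from a quasi-complete intersection $A\to N$, this homology is $\Tor^A(N,R)$, and so depends only on the $A$-module $R$. We take an $A$-module whose Tate homology with $N$ has a long gap, and shift it in the singularity category until the gap covers the degrees $1,\dots,n-1$. We then build an algebra from the shifted module. The gap is of the kind used by Jorgensen (see \cite{Jo1,Jo2}) to show that Murthy's rigidity theorem \cite{Mu} is sharp.

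Section \ref{sect-prelim} collects the facts that we need on cotangent complexes, Tate complexes and singularity categories. Section \ref{sect-compare} compares vanishing degrees with the homology of Tate complexes. Both theorems are proved in Section \ref{sect-main}, except for the upper bounds of Proposition \ref{prop-bound}, which are established in the Appendix.

\section{Preliminaries}\label{sect-prelim}

All rings are commutative, and local rings are noetherian. Modules over a local ring are finitely generated, except that the coefficients of Andr\'e--Quillen homology are arbitrary. Complexes are graded homologically, and $X[n]_i=X_{i-n}$. The length of a module $X$ is denoted by $\ell(X)$. For an $A$-module $W$, the trivial extension $A\ltimes W$ is the $A$-algebra $A\oplus W$ in which $W^2=0$.

We write $\LL_{S|R}$ for the cotangent complex, so that $\D_i(S|R;E)=\HH_i(\LL_{S|R}\otimes^{\bf L}_SE)$. We use its base change property and its transitivity triangle freely, also for simplicial commutative rings.

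\begin{Lem}[{\cite[6.1, 15.12]{An}}]\label{lem-low}
Let $(R,\fm,k)$ be a local ring, let $S=R/I$ with $I\subseteq\fm$, and let $K$ be the Koszul complex on a minimal generating set of $I$. Then $\D_1(S|R;k)\cong I/\fm I$ and $\D_2(S|R;k)\cong\HH_1(K)\otimes_Sk$.
\end{Lem}

The next statement is a case of the Hurewicz theorem for the cotangent complex.

\begin{Theo}[{\cite[Proposition 25.3.6.1]{Lur}}]\label{theo-hurewicz}
Let $B$ be a simplicial commutative ring, let $S=\pi_0(B)$, and let $s\geq 1$. If $\pi_i(B)=0$ for $0<i<s$, then $\HH_i(\LL_{S|B})=0$ for $i\leq s$ and $\HH_{s+1}(\LL_{S|B})\cong\pi_s(B)$.
\end{Theo}

Let $x_j$ and $y_{ij}$, where $1\leq i\leq h$ and $1\leq j\leq e$, be elements of a ring $R$ such that $\sum_jy_{ij}x_j=0$ for all $i$. If $R$ is local, we always require them to lie in the maximal ideal. Put $I=(x_1,\dots,x_e)$. Let $K$ be the Koszul complex on the $x_j$, where $K_1$ has basis $v_1,\dots,v_e$ and $\partial v_j=x_j$. Then $z_i:=\sum_jy_{ij}v_j$ is a cycle.

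\begin{Def}[\cite{Ta}]
The {\bf Tate complex} of these data is the DG algebra
$$T=K\langle w_1,\dots,w_h\rangle,\qquad \partial w_i^{(p)}=z_iw_i^{(p-1)},$$
obtained by adjoining divided power variables $w_i$ of degree $2$. It is {\bf acyclic} if $\HH_i(T)=0$ for all $i\geq 1$. Over a local ring, we call $T$ {\bf minimal} if the $x_j$ generate $I$ minimally and the classes of the $z_i$ generate $\HH_1(K)$ minimally.
\end{Def}

We have $\HH_0(T)=R/I$, and $\HH_1(T)$ is the quotient of $\HH_1(K)$ by the classes of the $z_i$. Every proper ideal of a local ring has a minimal Tate complex, and for this complex $h=h(R\to R/I)$ by Lemma \ref{lem-low}.

The generic case of the construction (compare \cite{KS}) is as follows. Let $\Lambda$ be $\Z$ or a field, and let $Q=\Lambda[x_j,y_{ij}]$ be a polynomial ring. Set
$$f_i=\sum_{j=1}^ey_{ij}x_j,\qquad U_\Lambda=Q/(f_1,\dots,f_h),\qquad V_\Lambda=U_\Lambda/(x_1,\dots,x_e)=\Lambda[y_{ij}].$$

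\begin{Lem}\label{lem-generic}
Assume that $h\leq e$, and write $U=U_\Lambda$ and $V=V_\Lambda$. Then $f_1,\dots,f_h$ is a regular sequence, the Tate complex over $U$ is a free resolution of $V$, and $\LL_{V|U}$ is the complex $V^h\to V^e$ in degrees $2$ and $1$ whose differential has entries $y_{ij}$.
\end{Lem}

\begin{proof}
Take a lexicographic order in which $y_{11},\dots,y_{hh}$ are the largest variables. The leading terms $y_{ii}x_i$ of the $f_i$ are monic and pairwise coprime, so the $f_i$ form a regular sequence. The second assertion is now Tate's theorem on two nested regular sequences \cite[Theorem 4]{Ta}. The third follows from the transitivity triangle of $Q\to U\to V$, since $\LL_{U|Q}\simeq U^h[1]$ and $\LL_{V|Q}\simeq V^e[1]$.
\end{proof}

For a local ring $A$, the singularity category $\Dsg(A)$ is the quotient of the bounded derived category $\Db(A)$ by the perfect complexes. It is an $A$-linear triangulated category. We abbreviate maximal Cohen--Macaulay to MCM.

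\begin{Theo}[{\cite[Theorem 4.4.1 and Section 6.3]{Bu}}]\label{theo-buchweitz}
Let $A$ be a Gorenstein local ring. The natural functor from the stable category of MCM modules to $\Dsg(A)$ is a triangle equivalence. For $A$-modules $X,Y$ and $i>\dim A$, the natural map $\Ext^i_A(X,Y)\to\Hom_{\Dsg(A)}(X,Y[i])$ is bijective.
\end{Theo}

\section{Vanishing degrees and homology of Tate complexes}\label{sect-compare}

By \cite{BMR,Ta}, quasi-complete intersections are detected by the acyclicity of a Tate complex. We need a version of this fact which applies degree by degree.

\begin{Prop}\label{prop-compare}
Let $T$ be a Tate complex over a local ring $(R,\fm,k)$, and let $\varphi\colon R\to S=\HH_0(T)$ be the quotient map. Put $s=\inf\{i\geq 1\mid\HH_i(T)\neq 0\}$, and assume that $2\leq s\leq\infty$.
\begin{itemize}
\item[$(1)$] $\D_i(S|R;-)=0$ for all integers $3\leq i\leq s$.
\item[$(2)$] If $s\geq 3$, then $T$ is minimal. If $3\leq s<\infty$, then $\D_{s+1}(S|R;-)\cong\HH_s(T)\otimes_S-$.
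\item[$(3)$] If $T$ is minimal, then $\vd(\varphi)=s$. If in addition $s<\infty$, then $\D_{s+1}(S|R;k)\neq 0$.
\end{itemize}
\end{Prop}

\begin{proof}
We first reduce to the case $h\leq e$. Let $R'$ be the localization of $R[t_1,\dots,t_h]$ at $(\fm,t_1,\dots,t_h)$. Append $t_1,\dots,t_h$ to the sequence $x_1,\dots,x_e$, and keep the cycles $z_i$. This changes neither $S$ nor $\HH(K)$ nor $\HH(T)$, and the new Tate complex is minimal if and only if the old one is. As $\LL_{R'|R}$ is a free module in degree $0$, we have $\D_i(S|R;-)\cong\D_i(S|R';-)$ for $i\geq 2$. So we may assume $h\leq e$.

The data defining $T$ make $R$ an algebra over $U=U_\Z$. Put $V=V_\Z$ and form the simplicial $R$-algebra $B=R\otimes^{\bf L}_UV$. By Lemma \ref{lem-generic} and base change,
$$\pi_i(B)=\Tor_i^U(R,V)=\HH_i(T),\qquad S\otimes^{\bf L}_B\LL_{B|R}\simeq S\otimes^{\bf L}_V\LL_{V|U}\simeq G,$$
where $G$ is the complex $S^h\to S^e$ in degrees $2$ and $1$ with entries $y_{ij}$. For an $S$-module $E$, the transitivity triangle of $R\to B\to S$ gives a long exact sequence
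\begin{equation}\label{eq-JZ}
\cdots\to\HH_i(G\otimes_SE)\to\D_i(S|R;E)\to\D_i(S|B;E)\to\HH_{i-1}(G\otimes_SE)\to\cdots.
\end{equation}
By Theorem \ref{theo-hurewicz}, $\D_i(S|B;E)=0$ for $i\leq s$, and $\D_{s+1}(S|B;E)\cong\HH_s(T)\otimes_SE$ if $s$ is finite. The map $\D_i(S|R;E)\to\D_i(S|B;E)$ is injective for $i\geq 3$ and bijective for $i\geq 4$. This proves (1) and the isomorphism in (2).

The complex $G\otimes_Sk$ has zero differential. If $s\geq 3$, then \eqref{eq-JZ} gives $\D_1(S|R;k)\cong k^e$ and $\D_2(S|R;k)\cong k^h$. By Lemma \ref{lem-low}, the $x_j$ generate $I$ minimally and $\HH_1(K)$ needs $h$ generators. The $z_i$ generate $\HH_1(K)$ because $\HH_1(T)=0$. Hence $T$ is minimal.

For $s\geq 3$, assertion (3) follows from (1), (2) and Nakayama's lemma. Suppose that $s=2$ and that $T$ is minimal. Then \eqref{eq-JZ} contains the exact sequence
$$\D_3(S|R;k)\lra\HH_2(T)\otimes_Sk\lra k^h\lra\D_2(S|R;k)\lra 0.$$
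Here $\D_2(S|R;k)$ has dimension $h$ by Lemma \ref{lem-low}. So the first map is surjective, and $\D_3(S|R;k)\neq 0$.
\end{proof}

\begin{Cor}\label{cor-trivial}
Let $T$ be an acyclic Tate complex with $h$ variables of degree $2$ over a local ring $A$, and let $\HH_0(T)=A/I$. Let $W$ be an $A$-module such that
$$s:=\inf\{i\geq 1\mid\HH_i(T\otimes_AW)\neq 0\}\geq 2.$$
Put $R=A\ltimes W$. Then $\varphi\colon R\to R/IR$ satisfies $\vd(\varphi)=s$ and $h(\varphi)=h$.
\end{Cor}

\begin{proof}
The Tate complex $T\otimes_AR=T\oplus(T\otimes_AW)$ has homology $\HH_i(T\otimes_AW)$ in each degree $i\geq 1$. In particular the $z_i$ generate the first Koszul homology over $R$. If one of the $x_j$, or the class of one of the $z_i$, were redundant over $R$, then the projection $R\to A$ would show that it is redundant over $A$. This is impossible, since $T$ is minimal by Proposition \ref{prop-compare}(2). Thus $T\otimes_AR$ is minimal, and Proposition \ref{prop-compare}(3) applies.
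\end{proof}

This is already enough to answer the question.

\begin{Ex}\label{ex-small}
Let $k$ be a field, and let
$$R=\frac{k[[x_1,x_2,y_1,y_2,t_1,t_2,t_3]]}{(x_1y_1,\ x_2y_2,\ x_1t_1-y_2t_3,\ x_2t_2+y_1t_3)+(t_1,t_2,t_3)^2},\qquad S=R/(x_1,x_2).$$
We claim that $\D_3(S|R;-)=0$ and $\D_4(S|R;-)\cong k\otimes_S-$.

We have $R=A\ltimes W$, where $A=k[[x_1,x_2,y_1,y_2]]/(x_1y_1,x_2y_2)$ and $W$ is generated by $t_1,t_2,t_3$. By \cite[Theorem 4]{Ta}, the Tate complex over $A$ on $x_1,x_2$ and the cycles $y_1v_1,y_2v_2$ resolves $N=k[[y_1,y_2]]$. Symmetrically, $M=A/(y_1,y_2)$ is resolved by a Tate complex. The module $M$ is MCM over the Gorenstein ring $A$, and $\Hom_A(M,A)\cong x_1x_2A\cong M$. Splicing the resolution of $M$ with its dual, we obtain a free resolution
$$\cdots\lra A^2\xrightarrow{(y_1\ y_2)}A\xrightarrow{x_1x_2}A\xrightarrow{\left(\begin{smallmatrix}y_1\\ y_2\end{smallmatrix}\right)}A^2\xrightarrow{\left(\begin{smallmatrix}x_1&0\\ 0&x_2\\ -y_2&y_1\end{smallmatrix}\right)}A^3\lra W\lra 0.$$
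Set $x_1=x_2=0$. As $y_1,y_2$ is a regular sequence in $N$, we get $\Tor_1^A(N,W)=0=\Tor_2^A(N,W)$ and $\Tor_3^A(N,W)\cong k$. The claim follows from Proposition \ref{prop-compare}.
\end{Ex}

\section{Vanishing degrees of surjective homomorphisms}\label{sect-main}

Fix a field $k$ and integers $1\leq h\leq e$. From now on, $A$ denotes the localization of $U_k$ at the ideal generated by all the variables. Put
$$I=(x_1,\dots,x_e)A,\qquad N=A/I,\qquad M=A/(y_{ij}),\qquad c=e-h.$$
By Lemma \ref{lem-generic}, $A$ is a complete intersection of dimension $he+c$, and the Tate complex $T$ over $A$ is a free resolution of $N$. The rings $N$ and $M$ are regular, of dimensions $he$ and $e$. The sequence $x_1,\dots,x_e$ is a regular system of parameters of $M$.

\subsection{A gap in Tate homology}

Since $A$ and $N$ are Gorenstein, $\Ext_A^j(N,A)$ is isomorphic to $N$ for $j=c$ and vanishes otherwise. As $T$ is a free resolution of $N$, there is a quasi-isomorphism
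$$\alpha\colon T\lra\Hom_A(T,A)[c].$$
Let $C={\rm cone}(\alpha)[-1]$. This is an exact complex of finitely generated free modules. For a bounded complex $X$ of $A$-modules, define
$$\tH_i(X):=\HH_i(C\otimes_AX).$$
These groups vanish if $X$ is exact, and also if $X$ consists of free modules. So they define functors on $\Dsg(A)$, and $\tH_i(X[s])\cong\tH_{i-s}(X)$. For a module $X$, the definition of $C$ gives a long exact sequence
\begin{equation}\label{eq-tate}
\cdots\to\Ext_A^{c-i-1}(N,X)\to\tH_i(X)\to\Tor_i^A(N,X)\to\Ext_A^{c-i}(N,X)\to\cdots.
\end{equation}

\begin{Lem}\label{lem-tate}
Let $X$ be an $A$-module.
\begin{itemize}
\item[$(1)$] If $X$ is MCM or $c=0$, then $\tH_i(X)\cong\Tor_i^A(N,X)$ for all $i\geq 1$.
\item[$(2)$] Assume $c=0$. Then $\tH_{-1-i}(X)\cong\Ext_A^i(N,X)$ for all $i\geq 1$. Moreover, there is an element $\Delta\in A$, independent of $X$, with an exact sequence
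$$0\lra\tH_0(X)\lra X/IX\stackrel{\Delta}{\lra}(0:_XI)\lra\tH_{-1}(X)\lra 0.$$
\end{itemize}
\end{Lem}

\begin{proof}
The ideal $I$ has height $c$. So in both cases of (1) we have $\Ext_A^j(N,X)=0$ for $j<c$, and \eqref{eq-tate} gives the assertion. If $c=0$, then $\alpha$ has only one component, a map $A\to A$ in degree $0$. It is multiplication by an element $\Delta$, and (2) follows from \eqref{eq-tate} as well.
\end{proof}

\begin{Lem}\label{lem-gap}
$\tH_i(M)=0$ for $-h\leq i\leq -1$, and $\tH_0(M)\cong k$.
\end{Lem}

\begin{proof}
The $y_{ij}$ act as zero on $M$. Hence $T\otimes_AM$ is a direct sum of shifts of the Koszul complex of $x_1,\dots,x_e$ on $M$, one for each monomial in the $w_i$. The same holds for $\Hom_A(T,M)$, with the dual Koszul complex. The cohomology of the latter is $k$, in degree $e$. It follows that $\Ext_A^j(N,M)=0$ for $j<e$.

If $-h\leq i\leq -1$, then $\Tor_i^A(N,M)=0$ and $c-i-1<e$. So $\tH_i(M)=0$ by \eqref{eq-tate}. Since $c<e$, the same sequence gives $\tH_0(M)\cong N\otimes_AM=k$.
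\end{proof}

\subsection{Modules of finite length}

The module $M$ has finite projective dimension at every non-maximal prime $\fp$ of $A$. Indeed, if $\fp$ misses some $y_{ij}$, then $M_\fp=0$. Otherwise $\fp$ misses some $x_j$. The equations $f_i=0$ can then be solved for $y_{1j},\dots,y_{hj}$, so $A_\fp$ is regular.

This allows us to replace $M$ by a module of finite length while shortening the gap by only one. The lemma below combines known facts on singularity categories (see \cite{Or,Tak}) with the usual argument for dense subcategories \cite{Th}. We include a proof.

\begin{Lem}\label{lem-length}
For every $s\in\Z$, the object $M[s]\oplus M[s+1]$ is isomorphic in $\Dsg(A)$ to a module of finite length.
\end{Lem}

\begin{proof}
Let $\mathcal L$ be the class of objects of $\Dsg(A)$ isomorphic to modules of finite length, and put $d=\dim A$.

First, every $X\in\Db(A)$ with homology of finite length lies in $\mathcal L$. The terms of a minimal injective resolution of $X$ are supported at the maximal ideal. After truncating it and passing to a quasi-isomorphic subcomplex of finitely generated modules, we may assume that $X$ is a bounded complex of modules of finite length. Then $X$ is a complex over $\bar A=A/(g_1,\dots,g_d)$ for some system of parameters $g_1,\dots,g_d$. The ring $\bar A$ is artinian and Gorenstein, so $X$ is isomorphic in $\Dsg(\bar A)$ to a module by Theorem \ref{theo-buchweitz}. As $\bar A$ is perfect over $A$, restriction induces a functor $\Dsg(\bar A)\to\Dsg(A)$. Thus $X\in\mathcal L$. In particular, $\mathcal L$ is closed under all shifts.

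Next, $\mathcal L$ is closed under cones. By the first step, a morphism between objects of $\mathcal L$ is isomorphic to one of the form $L\to L'[d+1]$, where $L$ and $L'$ are modules of finite length. It comes from a morphism in $\Db(A)$ by Theorem \ref{theo-buchweitz}. The cone of that morphism has homology of finite length, and so lies in $\mathcal L$.

Finally, an MCM module isomorphic to $M$ in $\Dsg(A)$ is free at all non-maximal primes. Hence the endomorphism ring of $M$ in $\Dsg(A)$ has finite length. Choose a system of parameters $g_1,\dots,g_d$ which annihilates it, and let $Z$ be the Koszul complex of this sequence on $M$. Then $Z$ is obtained from $M$ by taking the cones of $g_1,\dots,g_d$ in turn. Each $g_j$ acts as zero in $\Dsg(A)$ on every finite sum of shifts of $M$. By induction, $Z$ is such a sum, and $Z\cong M\oplus Y$ for some $Y$. We have $Z\in\mathcal L$ by the first step. The cone of the endomorphism $0_M\oplus 1_Y$ of $Z$ is $M\oplus M[1]$. So this object and all its shifts lie in $\mathcal L$.
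\end{proof}

\begin{Prop}\label{prop-modules}
Let $s$ be an integer.
\begin{itemize}
\item[$(1)$] There is an MCM $A$-module $W_s$ with $\tH_i(W_s)=0$ for $s-h\leq i<s$ and $\tH_s(W_s)\neq 0$.
\item[$(2)$] There is an $A$-module $L_s$ of finite length with $\tH_i(L_s)=0$ for $s-h<i<s$ and $\tH_s(L_s)\neq 0$.
\end{itemize}
\end{Prop}

\begin{proof}
By Theorem \ref{theo-buchweitz} and Lemma \ref{lem-length}, we can choose $W_s\cong M[s]$ and $L_s\cong M[s]\oplus M[s+1]$ in $\Dsg(A)$. Now apply Lemma \ref{lem-gap}.
\end{proof}

\subsection{Gorenstein algebras and domains}

\begin{Prop}\label{prop-gorenstein}
For every $n\geq 3$ there is a surjection $\varphi\colon R\to S$ of finite dimensional Gorenstein local $k$-algebras with residue field $k$ such that $\vd(\varphi)=n$.
\end{Prop}

\begin{proof}
Take $e=h=2n+1$, so that $c=0$, and let $L=L_n$. Then
\begin{equation}\label{eq-window}
\tH_i(L)=0\ \mbox{ for }\ -n\leq i\leq n-1,\qquad\tH_n(L)\neq 0.
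\end{equation}
Let $\bar A$ be the quotient of $A$ by a system of parameters annihilating $L$, and write $(-)^\vee=\Hom_k(-,k)$. Set
$$R_0=\bar A\ltimes L,\qquad R=R_0\ltimes R_0^\vee,\qquad S=R/IR.$$
The algebra $R$ is finite dimensional and local. It is Gorenstein, being the trivial extension of $R_0$ by its dual. As $\bar A$ is Gorenstein too, there is an isomorphism of $A$-modules
$$R\cong\bar A^2\oplus L\oplus L^\vee.$$
All $\tH_i(\bar A)$ vanish, because $\bar A$ is perfect over $A$. For $i\geq 1$, Lemma \ref{lem-tate} and the isomorphism $\Tor_i^A(N,L^\vee)\cong\Ext_A^i(N,L)^\vee$ therefore give
$$\HH_i(T\otimes_AR)\cong\tH_i(L)\oplus\tH_{-1-i}(L)^\vee.$$
By \eqref{eq-window}, this is zero for $1\leq i\leq n-1$ and non-zero for $i=n$. So $\vd(\varphi)=n$ by Proposition \ref{prop-compare}.

It remains to show that $S$ is Gorenstein. By Lemma \ref{lem-tate}(2) and \eqref{eq-window}, the map $\Delta\colon X/IX\to(0:_XI)$ is bijective for $X=\bar A$ and for $X=L$. The map for $X=L^\vee$ is the $k$-dual of the map for $L$, so it is bijective as well. Hence multiplication by $\Delta$ is an isomorphism of $R$-modules
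$$S\cong(0:_RI)\cong\Hom_R(S,R).$$
As $R$ is self-injective, the last module is injective over $S$. Thus $S$ is self-injective.
\end{proof}

\begin{Prop}\label{prop-domain}
For every $n\geq 3$ there is a surjection $\varphi\colon R\to S$ of local domains, essentially of finite type over $k$ and with residue field $k$, such that $\vd(\varphi)=n$.
\end{Prop}

\begin{proof}
Take $h=n$ and $e=n+1$. The ring $A$ is regular at every prime which misses some $x_j$ or some maximal minor of $(y_{ij})$. The remaining primes form a closed set of dimension $he-2=\dim A-3$. By Serre's criterion, $A$ is a normal local ring, hence a domain.

Let $W=W_n$, so that $\tH_i(W)=0$ for $0\leq i<n$ and $\tH_n(W)\neq 0$. Since $A$ is Gorenstein, there is an exact sequence $0\to W\to A^r\to W'\to 0$ with $W'$ MCM. Then $W'\cong W[1]$ in $\Dsg(A)$, and Lemma \ref{lem-tate} gives
$$\Tor_1^A(N,W')\cong\tH_1(W')\cong\tH_0(W)=0.$$
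So $N\otimes_AW\to N^r$ is injective.

Identify $A^r$ with the linear forms of the polynomial ring $A[t]=A[t_1,\dots,t_r]$, and consider the graded subring
$$P=A\oplus W\oplus\bigoplus_{j\geq 2}A[t]_j\subseteq A[t].$$
It is a domain, generated over $A$ by $W$ and the monomials of degrees $2$ and $3$. The natural ring homomorphism $P/IP\to N[t]$ is injective in every degree, so $P/IP$ is a domain too. Let $R$ be the localization of $P$ at its graded maximal ideal, and let $S=R/IR$.

As an $A$-module, $P$ is the sum of $W$ and a free module. Hence $\HH_i(T\otimes_AP)\cong\tH_i(W)$ for $i\geq 1$. This graded $P$-module is concentrated in degree $1$. So it is a module over the local ring $P/P_{\geq 1}=A$, and localization does not change it. Thus $\HH_i(T\otimes_AR)$ vanishes for $1\leq i<n$ but not for $i=n$. Proposition \ref{prop-compare} gives $\vd(\varphi)=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
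Take the homomorphisms of Propositions \ref{prop-gorenstein} and \ref{prop-domain}. For both of them $\D_{n+1}(S|R;k)\neq 0$ by Proposition \ref{prop-compare}(3).
\end{proof}

\subsection{The possible values of the vanishing degree}

The upper bounds in Table \ref{table-vd} come from the following proposition, which is proved in the Appendix. Its first part is a result of the type obtained in \cite{KS,Lut}.

\begin{Prop}\label{prop-bound}
Let $T$ be a minimal Tate complex with $h\geq 1$ variables of degree $2$ over a local ring $R$. Then $T$ is acyclic in each of the following cases.
\begin{itemize}
\item[$(1)$] $\HH_i(T)=0$ for $1\leq i\leq h+1$.
\item[$(2)$] $R$ is artinian and $\HH_i(T)=0$ for $1\leq i\leq h$.
\end{itemize}
\end{Prop}

\begin{proof}[Proof of Theorem \ref{theo-table}]
Suppose that $h(\varphi)=h$ and that $\vd(\varphi)$ is finite. Apply Propositions \ref{prop-compare}(3) and \ref{prop-bound} to a minimal Tate complex of the kernel of $\varphi$. They show that $\vd(\varphi)\leq h+1$, and that $\vd(\varphi)\leq h$ if $R$ is artinian.

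For the converse, take $e=h$. Let $2\leq s\leq h+1$. By Proposition \ref{prop-modules} and Lemma \ref{lem-tate}, the least $i\geq 1$ with $\HH_i(T\otimes_AW_s)\neq 0$ is $s$. The ring $R=A\ltimes W_s$ is Cohen--Macaulay. By Corollary \ref{cor-trivial}, the map $\varphi\colon R\to R/IR$ has $h(\varphi)=h$ and $\vd(\varphi)=s$.

Now let $2\leq s\leq h$. In the same way, the least $i\geq 1$ with $\HH_i(T\otimes_AL_s)\neq 0$ is $s$. Let $\bar A$ be the quotient of $A$ by a system of parameters annihilating $L_s$. As $\bar A$ is perfect, $T\otimes_A\bar A$ is acyclic by Lemma \ref{lem-tate}. Apply Corollary \ref{cor-trivial} over $\bar A$. It gives $h(\varphi)=h$ and $\vd(\varphi)=s$ for the artinian ring $R=\bar A\ltimes L_s$.
\end{proof}

\section{Appendix: a proof of Proposition \ref{prop-bound}}

We adapt to Tate complexes the induction of Murthy \cite{Mu} and, for (2), the length argument of Huneke and Wiegand \cite{HW} and Jorgensen \cite{Jo2}. We use the rigidity of Koszul homology \cite{AB}: if a Koszul complex on elements of the maximal ideal has no homology in degree $i$, then it has none in any higher degree.

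Put $T^j=K\langle w_1,\dots,w_j\rangle$, so that $T^0=K$ and $T^h=T$. For $j\geq 1$, the map $w_j^{(p)}\mapsto w_j^{(p-1)}$ gives an exact sequence $0\to T^{j-1}\to T^j\to T^j[2]\to 0$. Hence there is a long exact sequence
\begin{equation}\label{eq-les}
\cdots\to\HH_{i-1}(T^j)\to\HH_i(T^{j-1})\to\HH_i(T^j)\to\HH_{i-2}(T^j)\to\HH_{i-1}(T^{j-1})\to\cdots.
\end{equation}
In particular, if $\HH_i(T^j)=0$ for $p\leq i\leq q$, then $\HH_i(T^{j-1})=0$ for $p+1\leq i\leq q$.

It is enough to prove that
\begin{equation}\label{eq-goal}
\HH_{h+1}(K)=0,\qquad\HH_{h+1-j}(T^j)=0=\HH_{h+2-j}(T^j)\quad\mbox{for }1\leq j\leq h.
\end{equation}
Indeed, \eqref{eq-goal} implies that $\HH_i(T^j)=0$ for all $i\geq h+1-j$, by induction on $j$. For $j=0$ this is the rigidity of Koszul homology. If it holds for $j-1$, then \eqref{eq-les} embeds $\HH_i(T^j)$ in $\HH_{i-2}(T^j)$ for every $i\geq h+3-j$, so it holds for $j$. The case $j=h$ says that $T$ is acyclic.

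\subsection*{Case I: $\HH_i(T)=0$ for $1\leq i\leq h+1$}

Descending induction on $j$ gives $\HH_i(T^j)=0$ for $h+1-j\leq i\leq h+1$ and $0\leq j\leq h$. This contains \eqref{eq-goal}.

\subsection*{Case II: $R$ is artinian and $\HH_i(T)=0$ for $1\leq i\leq h$}

Now descending induction gives $\HH_i(T^j)=0$ for $h+1-j\leq i\leq h$. This proves \eqref{eq-goal} for $j\geq 2$, and it shows that $\HH_h(T^1)=0$. We still have to prove that $\HH_{h+1}(K)$ and $\HH_{h+1}(T^1)$ vanish. Note that $e\geq 1$, since $h\geq 1$ and $T$ is minimal. Put
$$a_i=\ell(\HH_i(K)),\qquad b_i=\ell(\HH_i(T^1)).$$

For large $m$, the free module $(T^1)_m$ has rank $2^{e-1}$, and the differential of $T^1$ is periodic of period $2$. Therefore
$$b_m=2^{e-1}\ell(R)-\ell(\im\partial_m)-\ell(\im\partial_{m+1})$$
does not depend on $m$ when $m$ is large.

Let $K'$ be the Koszul complex on $x_1,\dots,x_{e-1}$. The kernel and the cokernel of $x_e$ on $\HH_i(K')$ have the same length, say $c_i$. As $K$ is the cone of $x_e$ on $K'$, we have $a_i=c_i+c_{i-1}$.

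For large $m$, the sequence \eqref{eq-les} with $j=1$ contains the exact segment
$$0=\HH_m(K)\to\HH_m(T^1)\to\HH_{m-2}(T^1)\to\cdots\to\HH_{h+2}(K)\to\HH_{h+2}(T^1)\to\HH_h(T^1)=0.$$
Take the alternating sum of lengths. Using $b_m=b_{m-1}$ and $b_h=0$, we get
$$0=\sum_{i=h+2}^m(-1)^{i-h}(a_i-b_i+b_{i-2})=c_{h+1}-b_{h+1}.$$
On the other hand, $\HH_h(T^1)=0$ implies that $\HH_{h+1}(K)\to\HH_{h+1}(T^1)$ is injective. Hence
$$c_{h+1}+c_h=a_{h+1}\leq b_{h+1}=c_{h+1},$$
and so $c_h=0$. Nakayama's lemma gives $\HH_h(K')=0$, and the rigidity of Koszul homology gives $c_{h+1}=0$. Thus $a_{h+1}=b_{h+1}=0$, which proves \eqref{eq-goal}. \qed

\end{document}
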